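\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Securing the three jewels of the LHC:\\[4pt]
One doublet, or a new scalar below 2.7 TeV}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm
\begin{abstract}
\noindent
The measured Higgs couplings are those expected if one scalar doublet gives the weak bosons and the fermions their masses. I ask what would prove that it does. I consider renormalizable scalar sectors with arbitrary field content, at tree level, subject to perturbative unitarity and $\rho\simeq1$. Standard Model couplings are not enough, even when they are exact. A gap in the scalar spectrum is. A second multiplet that is unstable by itself implies a charged scalar below 873 GeV, and this number is optimal to within one percent. If the vacuum is absolutely stable and no new scalar lies below 2.7 TeV, then all other scalar fields follow one doublet analytically down to a symmetric point. The masses of the $W$, the $Z$ and all nine charged fermions then vanish with that doublet.
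\end{abstract}
\end{titlepage}

Nir has summarized the Higgs program of ATLAS and CMS as three discoveries \cite{Nir}: an elementary spin-0 particle, the origin of the $W$ and $Z$ masses, and the origin of the third generation masses. The evidence for the last two is that several Higgs couplings agree, within errors, with those of the Standard Model (SM) doublet. This leaves open whether that doublet is the \emph{only} source of these masses. I prove three results on this question, one for each discovery:
\begin{enumerate}
\item {\bf The Higgs couplings do not identify the doublet.} They can all have exactly their tree-level SM values while the doublet supplies only a small part of $m_W^2$.
\item {\bf A second unstable multiplet requires a charged scalar below 873 GeV}, however little it contributes to the $W$ and $Z$ masses.
\item {\bf Without a new scalar below 2.7 TeV, the weak-boson and charged-fermion masses all come from one doublet}, provided that the vacuum is absolutely stable.
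\end{enumerate}
The last two hold for any number of scalars in any representations, with no assumption of CP, custodial or discrete symmetry. Each result rests on one idea:
\begin{enumerate}
\item A gauge singlet can restore the length of the vacuum vector to its SM value.
\item Cubic couplings drop out of the average squared mass of a multiplet.
\item A non-negative quartic potential cannot lose its convexity quickly.
\end{enumerate}

The setting is the following. The scalars form a real, canonically normalized vector $\phi$, on which $G=SU(2)\times U(1)$ acts orthogonally, with isospin generators $T_{1,2,3}$. The potential $V$ is an invariant polynomial of degree at most four, and everything is evaluated at tree level. The vacuum $u$ is a local minimum that conserves electric charge. Gauge singlets are shifted so that their vacuum expectation values (VEVs) vanish, except in the example of Section 1. I write $\cH(\phi)$ for the Hessian of $V$, $\cM^2=\cH(u)$ for the mass matrix, and $\lambda_{ijkl}$ for the fourth derivatives of $V$. Contractions with vectors are written $\cM^2(y,y)$, $\lambda(x,x,y,y)$, $\lambda(x^4)$, and so on.

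An $s$-wave state of two scalars is a symmetric matrix $X$, with norm $\|X\|^2=\Tr X^2$. At high energy, and neglecting gauge couplings, the partial wave between normalized states is $a_0=-\lambda(X,X')/32\pi$, where $\lambda(X,X')=\lambda_{ijkl}X_{ij}X'_{kl}$. I assume perturbative unitarity \cite{LQT} in the usual form $|a_0|\le1/2$:
\begin{equation}\label{unit}
|\lambda(X,X')|\le16\pi\,\|X\|\,\|X'\| .
\end{equation}

Let $u_r$ be the part of $u$ with isospin and hypercharge $r=(T,Y)$, where $0\le Y\le T$. After rotating identical multiplets into each other, $u_r$ lies in a single irreducible multiplet, of real dimension $d_r$. With $A_r=2[T(T+1)-Y^2]$ and $B_r=4Y^2$, the $W$ and $Z$ masses give
\begin{equation}\label{vev}
\sum_rA_r|u_r|^2=v^2=(246.22\ {\rm GeV})^2,\qquad
\sum_rB_r|u_r|^2=\frac{v^2}{\rho}\equiv(1-\delta)v^2 .
\end{equation}
I assume $|\delta|\le0.01$, which is much weaker than the experimental constraint. The share of $r$ in $m_W^2$ is $f_r=A_r|u_r|^2/v^2$. The doublet part of $u$ is called $a$, and I take $a\neq0$, as the top mass requires. The doublet that contains $a$ is called $\Phi$. The total non-doublet share is $f=1-|a|^2/v^2$.

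\section{The first jewel: What the Higgs couplings leave open}

If there are only doublets and singlets, an $hWW$ coupling of SM strength implies that $h$ is the radial excitation of $\Phi$. This is the alignment limit (see, for example, \cite{Carena}). It is also known that a dilaton with decay constant $v$ couples to masses as the SM Higgs boson does \cite{GGS}, and that a flat ray of a homogeneous potential singles out such a radial mode \cite{GW}. I use these ideas in the Georgi--Machacek model \cite{GM} with one added singlet. (A scale-invariant model with these fields appears in \cite{SIGM}, where the radial mode is not the 125 GeV particle.)

\begin{theorem}
For every $0<f<1$ there is a scalar sector with non-doublet share $f$ that obeys (\ref{unit}), has $\rho=1$, has an absolutely stable vacuum and no massless physical scalar, and has two further properties.
(i) Every tree amplitude with any number of Higgs bosons and at most two other SM particles equals its SM value at all energies.
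(ii) If $\Phi$ is set to zero and $V$ is minimized again at fixed singlet, $m_W^2$ retains at least a fraction $f$ of its value.
\end{theorem}

The fields are $\Phi$, a real singlet $S$, and a real $3\times3$ matrix $\Delta\to O_L\Delta O_R^T$. Here $O_L\in SO(3)$ is weak isospin, and hypercharge generates the rotations $O_R$ about the third axis. The third column of $\Delta$ is a real triplet, with $(A,B)=(4,0)$. The other two form a complex triplet, with $(A,B)=(2,4)$. The direction of $\Phi$ is an element of $SU(2)$ and so defines a rotation $O(\Phi)$. The matrix $R=|\Phi|^2O(\Phi)$ is quadratic in $\Phi$ and transforms like $\Delta$. With $|\phi|^2=|\Phi|^2+|\Delta|^2+S^2$ and $\eta>0$, take
\begin{align}
V&=\frac{m_h^2}{8v^2}\left(|\phi|^2-v^2\right)^2+\eta\,U,\label{twin}\\
U&=\left(|\Delta|^2-\tfrac35S^2\right)^2+\left(\tfrac58f|\Phi|^2-(1-f)S^2\right)^2
+\left\|\Delta^T\Delta-\tfrac13|\Delta|^2\mathbf 1\right\|^2\nonumber\\
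&\quad+\left[\,|\Phi|^2|\Delta|^2-\Tr\,(R^T{\rm cof}\,\Delta)\right],\nonumber
\end{align}
where ${\rm cof}\,\Delta$ is the matrix of cofactors. At $\eta=0$ the largest eigenvalue of $\lambda$ is $16m_h^2/v^2\simeq4.1$, so (\ref{unit}) holds for small $\eta$.

The square bracket is non-negative. Indeed, if $s_i$ are the singular values of $\Delta$, then $\Tr(O^T{\rm cof}\,\Delta)\le s_1s_2+s_1s_3+s_2s_3\le|\Delta|^2$. Hence $V\ge0$. The third term of $U$ vanishes when $\Delta=\pm sO'$ for a rotation $O'$. The bracket then equals $s^2|\Phi|^2(3-\Tr\,O^TO')$, which vanishes for $O'=O(\Phi)$. The remaining terms vanish when
\begin{equation}
|\Phi|^2=(1-f)v^2,\qquad |\Delta|^2=3s^2=\tfrac38fv^2,\qquad S^2=\tfrac58fv^2 .
\end{equation}
A first-order violation of any of these conditions costs energy at second order, so only the three Goldstone bosons are massless. Both sums in (\ref{vev}) equal $|\Phi|^2+8s^2=v^2$. Therefore $\rho=1$, and the triplets have share $f$.

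The singlet has made the length of the full vacuum vector equal to $v$. Let $n$ be its direction. In unitary gauge $\phi=(v+h)n+\psi$, where $\psi$ is orthogonal to $n$ and to the Goldstone directions. Since $U$ is homogeneous and non-negative, it vanishes together with its gradient on the whole line $\psi=0$. On this line $V$ is the SM potential, and $V$ has no term linear in $\psi$. The weak-boson and fermion masses on the line are proportional to $v+h$. Finally, the gauge current $\partial_\mu\phi\cdot T_i\phi$ reduces to $\partial_\mu\psi\cdot T_i\psi$.

So the Lagrangian at $\psi=0$ is that of the SM, and every vertex linear in $\psi$ contains two gauge bosons or two fermions. Now delete all $h$ lines from a tree diagram of the kind in (i). No vertex has exactly one line other than $h$, so what remains is empty or is a single path between the two other external particles. No vertex on that path can turn an SM particle into $\psi$. This proves (i).

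At $\Phi=0$ and fixed $S$, the minimum of $V$ has $\Delta$ proportional to an orthogonal matrix. Two squares then depend on $|\Delta|^2$. They vanish at $\frac38fv^2$ and at the larger value $(1-\frac58f)v^2$. The minimum lies between these, which proves (ii).

The loop-induced $h\to\gamma\gamma$ amplitude does change, because the new charged scalars have $\partial m^2/\partial h=(2m^2+m_h^2)/v>0$. If they are heavier than $m_h/2$, the change is real and can be cancelled by an isosinglet $\omega$ of suitable charge. One replaces $|\phi|^2$ by $|\phi|^2-\zeta|\omega|^2$ in (\ref{twin}) and adds $m_\omega^2|\omega|^2$, which leaves the vacuum intact and gives $\partial m_\omega^2/\partial h=-\zeta m_h^2/2v$. The model is tuned, and its top Yukawa coupling grows as $(1-f)^{-1/2}$. I do not claim that it survives direct searches.

Thus, tree-level couplings proportional to mass do not show that the new particle is mostly a doublet, however precisely they are measured. Adding $hhWW$ and the Higgs self-couplings does not help. One needs information about the other scalars.

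\section{A second jewel: Why a second source of the $W$ mass cannot be heavy}

A non-zero VEV does not make a multiplet a source of symmetry breaking. A very heavy triplet, for example, can have a VEV that is merely induced by $\Phi$. The test is to set $\Phi=0$ and ask whether the symmetric state is stable. In this section gauge singlets are held at their vacuum values, so the test concerns the matrix $\mu^2=\cH(0)$ on the space $\cN$ of all non-singlet fields other than $\Phi$.

Partial answers are known. Unitarity bounds the spectrum of two-doublet models with an exact $Z_2$ symmetry \cite{KKT}. In the general two-doublet model the spectrum is bounded if both mass parameters are negative or if there are two minima, and a scan of the latter case finds masses below about 1 TeV \cite{Camacho}. Multiplets that get most of their mass from $\Phi$ are bounded in \cite{Loryons}, assuming custodial symmetry and negligible mixing and VEVs. General sum rules bound the lightest neutral scalar \cite{LW,CE}. They also bound charged scalars, but these limits disappear as the non-doublet VEVs go to zero \cite{GMPU,LR}. The next result has none of these restrictions.

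\begin{theorem}
Suppose that every physical charged scalar has mass at least $M_\pm$, with $M_\pm\ge2\sqrt\pi\,v\simeq873$ GeV. Then
\begin{equation}\label{main}
\mu^2(y,y)\ge\tfrac12\left(M_\pm^2-4\pi v^2\right)|y|^2\qquad\text{for all }y\in\cN .
\end{equation}
Any local minimum $y\ne0$ of $V$ restricted to $\cN$ has $|y|^2\ge3(M_\pm^2-4\pi v^2)/16\pi$. For $m_h=125$ GeV there are sectors in which $\mu^2$ has a negative direction in $\cN$ and $M_\pm\simeq866$ GeV.
\end{theorem}

\paragraph{The non-doublet VEVs.}
The first step is a version of the known sum rules \cite{LW,CE,GHW,GMPU,LR}, which I derive in the form needed here. The gradient of $V$ vanishes on the curve
\[
\exp(2\theta T_1/v)\,u=u+\theta e_1+\tfrac12\theta^2p+\dots,\qquad e_1=2T_1u/v,\quad p=4T_1^2u/v^2 ,
\]
where $e_1$ is a unit Goldstone direction. Let $C$ be the third derivative of $V$ at $u$. The first two orders in $\theta$ give $\cM^2e_1=0$ and $\cM^2p+C(e_1,e_1,\cdot)=0$. The third order, contracted with $e_1$, gives $\lambda(e_1^4)=-3C(e_1,e_1,p)$. Hence $\lambda(e_1^4)=3\cM^2(p,p)$.

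By charge conservation, $\lambda$ is rotation invariant in the plane of the charged Goldstone directions $e_1,e_2$. If $X$ is the projector on this plane divided by $\sqrt2$, then $\lambda(X,X)=\frac43\lambda(e_1^4)$. So (\ref{unit}) gives $\cM^2(p,p)\le4\pi$.

The squared matrix elements of the isospin ladder operators are $T(T+1)-m(m\pm1)$. Applying them twice at $m=-Y$, one finds that the doubly charged part of $p$ has squared norm $D/2v^2$, where
\[
D=\sum_rD_r\frac{|u_r|^2}{v^2},\qquad D_r=A_r^2-4A_r+3B_r\ge0 .
\]
Since $\cM^2$ is non-negative and conserves charge,
\begin{equation}\label{D}
D\le8\pi v^2/M_\pm^2 .
\end{equation}

If $Y=T$, then $A_r=2T$, $B_r=A_r^2$ and $D_r=4A_r(A_r-1)$. Otherwise $Y\le T-1$ and $A_r\ge6T-2$. Denote the real triplet $(1,0)$ by $\xi$. These relations give $D_r\ge2B_r$ for all non-doublets, $D_r\ge4(B_r-A_r)$ for all $r$, and $D_r\ge3A_r$ for all $r$ except the doublet and $\xi$. Sum the first inequality over non-doublets and the second over $r\neq\xi$, with weights $|u_r|^2/v^2$, and use (\ref{vev}). The results are
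\begin{equation}\label{shares}
f\le\frac D2+\delta,\qquad f_\xi\le\frac D4+\delta,\qquad f_r\le\frac D3\quad(r\ne\text{doublet},\ \xi).
\end{equation}

\paragraph{The average mass of a multiplet.}
The restriction of $\mu^2$ to $\cN$ commutes with $G$. Its lowest eigenvalue $\mu_0^2$ is therefore attained on an irreducible multiplet, with projector $P$ and real dimension $d$. If $C_0$ is the third derivative of $V$ at the origin, then exactly
\[
\Tr(P\cM^2)=d\mu_0^2+C_0(u,P)+\tfrac12\lambda(uu^T,P).
\]
The linear form $C_0(\cdot,P)$ is gauge invariant and $u$ has no singlet part, so the cubic term vanishes. In the last term we may replace $uu^T$ by its average $\Sigma$ over $G$. By Schur's lemma $\Sigma=\sum_r|u_r|^2P_r/d_r$, where $P_r$ projects on the multiplet containing $u_r$. Therefore
\[
\|\Sigma\|=\tfrac12\sigma v^2,\qquad \sigma^2=\sum_r\frac{4f_r^2}{d_rA_r^2}\le1 ,
\]
since $d_rA_r^2\ge4$. With $\|P\|=\sqrt d$, Eq.~(\ref{unit}) gives
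\begin{equation}\label{trace}
\left|\Tr(P\cM^2)-d\mu_0^2\right|\le4\pi v^2\sigma\sqrt d .
\end{equation}

Let the multiplet have $n_c$ real charged components, and let $f_P=|Pe_1|^2=|Pe_2|^2$ be its share in $m_W^2$. This is at most the share $f_r$ of its representation. Its neutral components contribute non-negatively to the trace, so $\Tr(P\cM^2)\ge(n_c-2f_P)M_\pm^2$. Set $x=M_\pm^2/4\pi v^2\ge1$, so that $D\le2/x$. Then (\ref{main}) follows from (\ref{trace}) once we show that
\begin{equation}\label{need}
(n_c-2f_P)\,x-\sigma\sqrt d\ \ge\ \tfrac d2\,(x-1).
\end{equation}
There are four cases.
\begin{enumerate}
\item \emph{No neutral component.} Here $n_c=d$ and $f_P=0$, and (\ref{need}) is immediate.
\item \emph{A doublet with $Y=1/2$.} It is orthogonal to $\Phi$, so $f_P=0$. With $d=4$ and $n_c=2$, (\ref{need}) reads $\sigma\le1$.
\item \emph{A real triplet.} Here $d=3$, $n_c=2$ and $f_P\le f_\xi\le1/(2x)+0.01\le0.51$. In this range $3\sigma^2\le3(1-f_\xi)^2+f_\xi^2/4\le[1.81(1-f_\xi)]^2$. The left side of (\ref{need}) minus the right side is thus at least
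\[
\Big(0.99-\frac1{2x}\Big)(2x-1.81)-\frac32(x-1)=0.48x+\frac{0.905}{x}-1.2919 .
\]
This is positive, because $2\sqrt{0.48\times0.905}>1.31$.
\item \emph{Any other multiplet.} Here $n_c\ge\max(4,d-2)\ge d/2$, and $f_Px\le2/3$ by (\ref{shares}). The same difference is at least $n_c-\frac43-\sqrt{n_c+2}>0$.
\end{enumerate}
This proves (\ref{main}).

\paragraph{Other minima.}
Cubic couplings can create a second minimum even when the origin is stable. Let $y\neq0$ be a local minimum on $\cN$, and let $F(\tau)=V(\tau y)$. This polynomial has no linear term, so
\[
0\le F''(1)-2F'(1)=\tfrac16\lambda(y^4)-\mu^2(y,y).
\]
Together with $\lambda(y^4)\le16\pi|y|^4$ and (\ref{main}), this gives the stated bound on $|y|$. For $M_\pm\ge1.34$ TeV it implies $|y|>v$. A charge-conserving minimum of this kind would make the $W$ heavier than it is, so none can supply just a part of its mass.

\paragraph{Sharpness.}
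Take two complex doublets $H_{1,2}$ and a real triplet $\xi$, with
\begin{align*}
V={}&\sum_{i=1,2}\Big[m_i^2H_i^\dagger H_i+\tfrac12Z_i(H_i^\dagger H_i)^2+\kappa_i\,\vec\xi\cdot H_i^\dagger\vec\sigma H_i\Big]\\
&+Z_3\,H_1^\dagger H_1\,H_2^\dagger H_2+\tfrac12m_\xi^2|\xi|^2+\epsilon|\xi|^4 .
\end{align*}
All quartic couplings are positive, so $V$ is bounded below. The eigenvalues of $\lambda$ are $2Z_{1,2,3}$, numbers of order $\epsilon$, and those of $\left(\begin{smallmatrix}6Z_1&4Z_3\\4Z_3&6Z_2\end{smallmatrix}\right)$. For small $Z_2$ and $\epsilon$, (\ref{unit}) therefore allows $Z_3$ to approach $4\pi\sqrt{1-3Z_1/8\pi}$.

Choose $m_1^2<0$, a large $m_\xi$ and a small $\kappa_1\neq0$. There is then a stationary point with $H_2=0$, a tiny $\langle\xi_3\rangle\ne0$, $\delta\simeq0$ and $Z_1\simeq m_h^2/v^2$. The charged and neutral members of $H_2$ have squared masses $m_2^2+\frac12Z_3|a|^2\pm\kappa_2\langle\xi_3\rangle$. Choose $\kappa_2$ so that the neutral one is barely positive. The point is then a local minimum, and in the limit
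\[
M_\pm^2=2m_2^2+4\pi v^2\sqrt{1-3m_h^2/8\pi v^2}.
\]
This saturates (\ref{main}) as $m_h\to0$. For the physical $m_h$ and slightly negative $m_2^2$ it gives 866 GeV, which completes the proof. This vacuum is only metastable. Setting $\kappa_i=0$ gives an absolutely stable example at 612 GeV.

Thus, if no charged scalar lies below 873 GeV, then $\Phi$ is needed to destabilize the symmetric state in which the weak force has infinite range. All the other non-singlet fields together cannot do so.

\section{A third jewel: How all the masses follow from one doublet}

Theorem 2 holds the singlets fixed, and it does not say that our vacuum is continuously connected to the symmetric state. To conclude that the fermion masses come from $\Phi$, one would like to turn $\Phi$ off gradually, let every other field adjust, and see the masses go to zero.

This is closely tied to a much-discussed question. The low-energy theory can be written as the Standard Model effective field theory (SMEFT) when its field space contains a regular symmetric point \cite{AJM,CCLS}. Otherwise the more general Higgs effective field theory is needed. The growth of multi-Higgs amplitudes indicates that the latter breaks down at an energy of order $4\pi v\simeq3.1$ TeV, up to logarithms \cite{FR,CCLS2}. That is an estimate of a cutoff. The decoupling results of \cite{HN,CE}, in turn, describe the limit of large masses. The next theorem gives a definite particle mass that works for every field content. Let $\cE$ be the space of all fields orthogonal to $\Phi$, \emph{including} the singlets.

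\begin{theorem}
Suppose that $u$ is a global minimum, and that every physical scalar other than one neutral state $h$ has mass at least $M\ge2.7$ TeV. Then there is a real-analytic, gauge-covariant map $\chi$ from the ball $|\Phi|\le|a|$ to $\cE$ with these properties:
(i) $\chi(\Phi)$ is a non-degenerate local minimum of $V$ at fixed $\Phi$;
(ii) $a+\chi(a)=u$;
(iii) $\chi(0)$ is gauge invariant.
Moreover, the squared overlap of $h$ with the radial mode of $\Phi$ is at least $1-(1.35\ {\rm TeV}/M)^2$.
\end{theorem}

The difficulty is that neither the cubic couplings nor the largest masses are bounded above, so a Taylor expansion about $u$ gives no direct control. I use the positivity of $V$ instead. Set $v=1$ and $V(u)=0$, so that $V\ge0$. Define $k^2=2.1$. Then
\begin{equation}\label{k}
16\pi<24k^2,\qquad M^2>57k^2,\qquad D<12k^2/M^2 ,
\end{equation}
where the last inequality is (\ref{D}).

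\paragraph{A low path to $\Phi=0$.}
Let $w=a+b$ be the half-integer-isospin part of $u$. By (\ref{vev}), $|a|^2+3|b|^2\le1$. The element $-1\in SU(2)$ reverses $w$. On the line $z(t)=u+(t-1)w$, the potential is therefore a quartic with double zeros at $t=\pm1$:
\begin{equation}\label{chord}
V(z(t))=\tfrac1{24}\lambda(w^4)(1-t^2)^2<k^2\qquad(|t|\le1).
\end{equation}
Differentiating twice at $t=1$ gives $\cM^2(w,w)=\frac13\lambda(w^4)\le8k^2$, a relation familiar from \cite{LW,CE}.

\paragraph{The light states lie close to $\Phi$.}
Let $\Pi$ project orthogonally to $h$ and to the three Goldstone directions $e_i$, so that $\cM^2\ge M^2\Pi$. We have just shown that $M|\Pi w|\le\sqrt8\,k$. For half-integer $T\ge3/2$, the relations below (\ref{D}) give $D_r\ge24$. Hence $|b|^2\le D/24\le k^2/2M^2$, and $M|\Pi a|\le5k/\sqrt2$. Also $|a|^2\ge1-\frac6{57}-0.01>0.884$ by (\ref{shares}). The unit vector $\hat a$ is orthogonal to the $e_i$, so
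\begin{equation}\label{overlap}
1-(h\cdot\hat a)^2=|\Pi\hat a|^2\le14.2\,k^2/M^2 .
\end{equation}
This is the last claim of the theorem.

Now let $y\in\cE$ be a unit vector. It is orthogonal to $\hat a$, so (\ref{overlap}) also bounds $(y\cdot h)^2$. The projections of $e_1,e_2,e_3$ on $\cE$ are mutually orthogonal by charge conservation, with squared norms $f$, $f$ and $\rho(f-\delta)$. Each of these is at most $6k^2/M^2+0.01$, and hence so is $\sum_i(y\cdot e_i)^2$. Therefore
\[
\cM^2(y,y)\ge0.99M^2-20.2k^2>36k^2 .
\]
The same bound holds at $z(-1)$, because $\cE$ is gauge invariant. The Hessian is quadratic in $t$, so
\[
\cH(z(t))=\tfrac{1+t}2\,\cH(z(1))+\tfrac{1-t}2\,\cH(z(-1))-\tfrac{1-t^2}2\,\lambda(w,w,\cdot,\cdot).
\]
We have $\lambda(w,w,y,y)=\lambda(X,X)$ with $X=\frac12(wy^T+yw^T)$, and $\|X\|^2=\frac12[|w|^2+(b\cdot y)^2]\le\frac12$. The last term thus costs at most $6k^2$, and
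\begin{equation}\label{stiff}
\cH(z(t))(y,y)\ge30k^2\qquad(|t|\le1).
\end{equation}

\paragraph{A wall around the path.}
A non-negative real polynomial of degree at most four can be written as $|q(\tau)|^2$, with $q=\alpha+\beta\tau+\gamma\tau^2$ and complex coefficients. Apply this to $V(z+\tau y)$, where $z=z(t)$. Equations (\ref{chord}) and (\ref{unit}) give $|\alpha|<k$ and $|\gamma|<k$. Equation (\ref{stiff}) gives $2|\beta|^2+4\,{\rm Re}\,\bar\alpha\gamma\ge30k^2$, so $|\beta|^2\ge13k^2$. At $\tau=1/\sqrt2$ we find $|q|\ge(\sqrt{6.5}-\frac32)k>k$. That is,
\begin{equation}\label{wall}
V(z+e)>k^2\qquad\text{for }e\in\cE,\quad|e|^2=\tfrac12 .
\end{equation}

\paragraph{Convexity inside the wall.}
Let $e\in\cE$ satisfy $|e|^2\le\frac12$ and $V(z+e)<k^2$. Write $V(z+\tau e)=|q(\tau)|^2$, where now $|\gamma|\le k/2$. Since $q(2)=2q(1)-q(0)+2\gamma$, the point $z'=z+2e$ has $V(z')\le16k^2$.

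Where a non-negative function with bounded fourth derivatives is small, its Hessian cannot be very negative (compare \cite{FP}). Explicitly,
\[
0\le V(z'+2y)+V(z'-2y)=2V(z')+4\,\cH(z')(y,y)+\tfrac43\lambda(y^4),
\]
which gives $\cH(z')(y,y)\ge-16k^2$. The point $z+e$ is midway between $z$ and $z'$, so
\begin{align}
\cH(z+e)(y,y)&=\tfrac12\cH(z)(y,y)+\tfrac12\cH(z')(y,y)-\tfrac12\lambda(e,e,y,y)\nonumber\\
&\ge(15-8-6)k^2>0 .\label{convex}
\end{align}

\paragraph{The map $\chi$.}
For $0\le t\le1$, let $F_t(e)=V(z(t)+e)$. Let $\Omega_t$ be the connected component of $\{e\in\cE:|e|^2<\frac12,\ F_t(e)<k^2\}$ that contains $e=0$. By (\ref{wall}), every downhill gradient trajectory starting in $\Omega_t$ stays in a compact subset of it. By (\ref{convex}), every critical point there is a non-degenerate minimum. The basins of these minima are open and disjoint, and they cover the connected set $\Omega_t$. So there is exactly one minimum, $e(t)$. In particular $e(1)=0$.

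The analytic implicit function theorem continues $e(t)$ to nearby $t'$. A fixed path from $0$ to $e(t)$ in $\Omega_t$, together with a small ball around $e(t)$, still lies in $\Omega_{t'}$. The continuation is therefore $e(t')$, and $e(t)$ is analytic. The point $z(t)+e(t)$ has $\Phi=ta$. Define $\chi(ta)$ to be its component in $\cE$.

If a gauge generator $J$ annihilates $ta$, it is a symmetry of $V$ at fixed $\Phi$. Then $J\chi(ta)$ is a zero mode of the Hessian on $\cE$, and (\ref{convex}) forces it to vanish. At $t=0$ this applies to every generator, which proves (iii). For $t>0$ it shows that $\chi(ta)$ is electrically neutral. Hence $\chi(g\,ta)=g\chi(ta)$, with $g\in G$, consistently defines $\chi$ on the whole ball, and $\chi$ is analytic away from the origin. Near the origin, the implicit function theorem at $(0,\chi(0))$ gives a unique analytic solution, and $\chi$ coincides with it by continuity. This completes the proof.

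\medskip

The consequence for the fermions is direct. With the SM fermion content, only $Y=1/2$ doublets can give mass to the charged fermions. Each such component of $\chi(ta)$ is neutral, so it is a complex multiple of $a$. Covariance under $-1\in SU(2)$ makes it odd in $t$. It therefore has the form $c_j(|\Phi|^2)\,\Phi$, with $c_j$ analytic. If $Y_\Phi$ and $Y_j$ are the Yukawa matrices of the doublets, each charged-fermion mass matrix is
\begin{equation}
m(\Phi)=\Big[Y_\Phi+\sum_jc_j(|\Phi|^2)\,Y_j\Big]\frac{|\Phi|}{\sqrt2},
\end{equation}
with $c_j$ conjugated for up-type quarks. By (iii), the $W$ and $Z$ masses also vanish at $\Phi=0$. Substituting $\chi(\Phi)$ in the Lagrangian gives the tree-level effective theory up to two derivatives \cite{CCLS}. It is analytic in one doublet all the way from the symmetric point to our vacuum, so it is a SMEFT.

Thus, given an absolutely stable vacuum, a gap of 2.7 TeV makes the second and third discoveries of \cite{Nir} exact statements about a single doublet. It also extends the third from the heaviest generation to all three, without any measurement of the light Yukawa couplings. It does not require these couplings to have their SM values.

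\section{Summary}

The measured Higgs couplings point to one doublet as the source of the weak-boson and fermion masses. They cannot prove it, since a tuned model with large triplet VEVs reproduces all the tree-level couplings. Within perturbative, renormalizable scalar sectors, however, the question is decided in a finite range of masses. A second unstable multiplet comes with a charged scalar below 873 GeV. For an absolutely stable vacuum, any failure of the one-doublet description of Theorem 3 comes with a new scalar below 2.7 TeV. Neither number depends on the field content or on how small the second contribution is.

Present searches do not exclude such scalars independently of their decays, so these numbers are targets. The first is within the kinematic reach of a 3 TeV lepton collider. Photon and $Z$ exchange produce a pair of scalars with charge $Q$ and velocity $\beta$ with the cross section
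\[
\frac{\pi\alpha^2\beta^3}{6s}\left[(Q+g_Lc)^2+(Q+g_Rc)^2\right]\ \ge\ 0.99\,\frac{\pi\alpha^2Q^2\beta^3}{3s}.
\]
Here $g_L=\frac12-\sin^2\theta_W$ and $g_R=-\sin^2\theta_W$, and the inequality follows by minimizing over the model-dependent $Z$ coupling $c$. For $|Q|\ge1$ and a mass below 873 GeV, this exceeds 1 fb.

Several questions remain. The constant in Theorem 2 is sharp for local minima, but for absolutely stable vacua I have only placed it between 612 and 873 GeV. The threshold in Theorem 3 is not optimized, and its best value lies between 0.61 and 2.7 TeV. That theorem gives analyticity on the real ball. It does not show that the series in powers of $\Phi$ converges at our vacuum, which is a further requirement in \cite{CCLS,CCLS2}. Finally, all three results are tree-level statements. Loop corrections can be sizable near the unitarity limit, and strongly coupled sectors are not covered.

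\begin{thebibliography}{99}

\bibitem{Nir} Y.~Nir, ``The three jewels in the crown of the LHC,'' arXiv:2010.13126.

\bibitem{LQT} B.~W.~Lee, C.~Quigg and H.~B.~Thacker, Phys.\ Rev.\ D {\bf 16} (1977) 1519.

\bibitem{Carena} M.~Carena, I.~Low, N.~R.~Shah and C.~E.~M.~Wagner, ``Impersonating the Standard Model Higgs boson: Alignment without decoupling,'' arXiv:1310.2248.

\bibitem{GGS} W.~D.~Goldberger, B.~Grinstein and W.~Skiba, Phys.\ Rev.\ Lett.\ {\bf 100} (2008) 111802.

\bibitem{GW} E.~Gildener and S.~Weinberg, Phys.\ Rev.\ D {\bf 13} (1976) 3333.

\bibitem{GM} H.~Georgi and M.~Machacek, Nucl.\ Phys.\ B {\bf 262} (1985) 463; M.~S.~Chanowitz and M.~Golden, Phys.\ Lett.\ B {\bf 165} (1985) 105.

\bibitem{SIGM} ``A scale invariant extension of the Georgi Machacek model,'' arXiv:2504.19187.

\bibitem{KKT} S.~Kanemura, T.~Kubota and E.~Takasugi, Phys.\ Lett.\ B {\bf 313} (1993) 155; J.~Horejsi and M.~Kladiva, Eur.\ Phys.\ J.\ C {\bf 46} (2006) 81.

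\bibitem{Camacho} J.~M.~Camacho, C.~Mir\'o, M.~Nebot and T.~Tobarra, ``On vacua and bounded masses in the general 2HDM,'' arXiv:2606.02710.

\bibitem{Loryons} I.~Banta, T.~Cohen, N.~Craig, X.~Lu and D.~Sutherland, ``Non-decoupling new particles,'' arXiv:2110.02967.

\bibitem{LW} P.~Langacker and H.~A.~Weldon, Phys.\ Rev.\ Lett.\ {\bf 52} (1984) 1377; H.~A.~Weldon, Phys.\ Lett.\ B {\bf 146} (1984) 59.

\bibitem{CE} D.~Comelli and J.~R.~Espinosa, Phys.\ Lett.\ B {\bf 388} (1996) 793, arXiv:hep-ph/9607400.

\bibitem{GMPU} B.~Grinstein, C.~W.~Murphy, D.~Pirtskhalava and P.~Uttayarat, ``Theoretical constraints on additional Higgs bosons in light of the 126 GeV Higgs,'' arXiv:1401.0070.

\bibitem{LR} H.~E.~Logan and V.~Rentala, ``All the generalized Georgi-Machacek models,'' arXiv:1502.01275.

\bibitem{GHW} J.~F.~Gunion, H.~E.~Haber and J.~Wudka, Phys.\ Rev.\ D {\bf 43} (1991) 904.

\bibitem{AJM} R.~Alonso, E.~E.~Jenkins and A.~V.~Manohar, ``Geometry of the scalar sector,'' arXiv:1605.03602.

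\bibitem{CCLS} T.~Cohen, N.~Craig, X.~Lu and D.~Sutherland, ``Is SMEFT enough?,'' arXiv:2008.08597.

\bibitem{FR} A.~Falkowski and R.~Rattazzi, ``Which EFT,'' arXiv:1902.05936.

\bibitem{CCLS2} T.~Cohen, N.~Craig, X.~Lu and D.~Sutherland, ``Unitarity violation and the geometry of Higgs EFTs,'' arXiv:2108.03240.

\bibitem{HN} H.~E.~Haber and Y.~Nir, Nucl.\ Phys.\ B {\bf 335} (1990) 363.

\bibitem{FP} C.~Fefferman and D.~H.~Phong, Proc.\ Natl.\ Acad.\ Sci.\ USA {\bf 75} (1978) 4673.

\end{thebibliography}

\end{document}
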